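\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{df}[thrm]{Definition}

\title{Every regular space has a Noetherian base if and only if there
is no inaccessible cardinal\footnote{The method comes from
Reznikoff's proof \cite{Reznikoff} that first-order theories have
independent axiomatizations. Lemma \ref{Pairing} is a topological
version of his pairing lemma, and Lemma \ref{LocalNetwork} uses his
decomposition according to new symbols. Statements that carry a name,
or the word ``folklore'', are known results. All but two of them are
proved here for the convenience of the reader.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

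\begin{document}
\maketitle

\begin{abstract}
A regular space smaller than every inaccessible cardinal has a base
with no infinite increasing chain, and this bound is sharp. For
Hausdorff spaces, $\diamondsuit$ gives a counterexample of cardinality
$\aleph_2$, which answers a question of Tamariz-Mascar\'ua and Wilson.
\end{abstract}

The ambient theory is ZFC. Spaces are Hausdorff unless we say
otherwise, neighborhoods are open, and ``inaccessible'' means strongly
inaccessible.

\begin{df} A family of sets is \emph{Noetherian} if every sequence
$B_0\subseteq B_1\subseteq\ldots$ of its members is eventually
constant.

It is an \emph{antichain} if none of its members is included in
another.
\end{df}

Noetherian bases were studied by Lindgren and Nyikos \cite{LN}. The
classical obstruction to their existence is the following (see
\cite{Tamariz,TW}).

\begin{thrm}\label{vanDouwen}(van Douwen) If $\kappa$ is inaccessible,
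then the ordinal spaces $\kappa$ and $\kappa+1$ have no Noetherian
base.
\begin{proof} Let $\B$ be a base. For every limit $\alpha<\kappa$
choose $B_\alpha\in\B$ and $f(\alpha)<\alpha$ with
\[(f(\alpha),\alpha]\subseteq B_\alpha\subseteq[0,\alpha].\]
By Fodor's lemma, $f$ takes some value $\beta$ at $\kappa$ many
ordinals. Since $[0,\beta]$ has fewer than $\kappa$ subsets,
infinitely many of the corresponding $B_\alpha$ have the same trace on
$[0,\beta]$. These sets increase strictly with $\alpha$.
\end{proof}
\end{thrm}

Smaller ordinals do have Noetherian bases \cite{Tamariz}, and so do
metric spaces and second countable $T_1$ spaces (see \cite{SO,DM}).
Every space has a Noetherian $\pi$-base \cite{SO}. Tamariz-Mascar\'ua
and Wilson \cite{TW} found in ZFC a non-Hausdorff $T_1$ space with no
Noetherian base. They asked whether the consistency of a Hausdorff
example follows from that of ZFC alone, that is, whether the
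inaccessible cardinal can be dispensed with. We show that it can be
for Hausdorff spaces (Theorem \ref{HausdorffThrm}) and that it cannot
be for regular spaces (Theorem \ref{MainThrm}).

\begin{lem}\label{Coinitial}(folklore) Every family of sets $\F$ has a
Noetherian subfamily $\F'$ such that each member of $\F$ includes a
member of $\F'$. In particular, every local base at a point has a
Noetherian subfamily which is a local base at that point.
\begin{proof} Well-order $\F$ and let $\F'$ consist of the members
that include no earlier member. For $F\in\F$, the first member
included in $F$ belongs to $\F'$. A strictly increasing sequence in
$\F'$ would descend in the well-ordering.
\end{proof}
\end{lem}

The difficulty is therefore to combine the local bases at different
points.

\begin{df} Let $X$ be a space and $\lambda$ a cardinal. A set
$Y\subseteq X$ is \emph{$\lambda$-good} if there are Noetherian
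families $\B_a$, $a<\lambda$, of open subsets of $X$ whose union
includes a local base at every point of $Y$. We say \emph{good} for
$1$-good.

For infinite $\lambda$, let $K_\lambda$ be the set of all $x\in X$
such that every neighborhood of $x$ has an antichain of $\lambda$ open
subsets.
\end{df}

Thus $X$ has a Noetherian base exactly when $X$ is good. Subsets of
$\lambda$-good sets are $\lambda$-good, and a union of at most
$\lambda$ good sets is $\lambda$-good. A finite union of Noetherian
families is Noetherian, so a finite union of good sets is good. The
set of isolated points is good, as the singletons show.

Reznikoff makes a set of axioms independent by conjoining each
troublesome axiom with its own member of a large independent part. We
do the same to the families $\B_a$: each is assigned its own member of
an antichain, and this member is attached to its sets. No single
antichain can serve, since the attached set has to fit inside an
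arbitrarily small neighborhood. So we prepare many antichains and
arrange that an increasing sequence eventually uses only one of them.

\begin{lem}\label{Pairing} Let $\lambda$ be infinite. If
$Y\subseteq K_\lambda$ and $Y$ is $\lambda$-good, then $Y$ is good.
\begin{proof} Let $\B_a$, $a<\lambda$, witness that $Y$ is
$\lambda$-good. Write $K=K_\lambda$ and let $L$ be the set of
non-isolated points of the subspace $K$. Well-order $K$ so that $L$ is
an initial segment. For an open set $V$ that meets $K$, let $m(V)$ be
the least point of $V\cap K$. If $V\subseteq V'$, then
$m(V')\le m(V)$. Hence $m$ is eventually constant along any increasing
sequence of such sets.

Let $Y_0$ be the range of $m$. Note that $K\setminus L\subseteq Y_0$.
For $x\in Y_0$, the open sets $V$ with $m(V)=x$ form a local base at
$x$, from which we select a Noetherian one by Lemma \ref{Coinitial}.
An increasing sequence in the union of the selected families lies
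eventually in one of them. So $Y_0$ is good, and it is enough to deal
with $Y\setminus Y_0$.

Fix $y\in L$. Let $\chi_y$ be the least cardinality of a local base at
$y$, and let $\{H^y_\xi\mid\xi<\chi_y\}$ be such a base. By recursion
on $\xi<\chi_y$ we choose a neighborhood $G^y_\xi$ of $y$ and open
sets $T^y_{\xi,a}$, $a<\lambda$, such that
\begin{itemize}
  \item[(i)] $G^y_\xi\subseteq T^y_{\xi,a}\subseteq H^y_\xi$,
  \item[(ii)] $G^y_\eta\cap H^y_\xi\nsubseteq T^y_{\xi,a}$ for all
  $\eta<\xi$, and
  \item[(iii)] $T^y_{\xi,a}\nsubseteq T^y_{\xi,b}$ for $a\neq b$.
\end{itemize}
At step $\xi$, the neighborhoods $G^y_\eta\cap H^y_\xi$, $\eta<\xi$,
are too few to be a local base at $y$. So some neighborhood
$H\subseteq H^y_\xi$ of $y$ includes none of them. As $y\in L$, there
is a point $z\neq y$ in $H\cap K$. Choose disjoint neighborhoods
$G^y_\xi$ of $y$ and $P$ of $z$, both included in $H$. As $z\in K$,
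there are pairwise incomparable open sets $P_a\subseteq P$,
$a<\lambda$. The sets $T^y_{\xi,a}=G^y_\xi\cup P_a$ satisfy
(i)--(iii).

Now let $\B$ consist of all sets
\[V=B\cup T^y_{\xi,a},\]
where $y\in L$, $\xi<\chi_y$, $a<\lambda$ and
\[B\in\B_a,\qquad B\cap H^y_\xi=\emptyset,\qquad m(V)=y.\]
For such a $V$ we have
\[V\cap H^y_\xi=T^y_{\xi,a}\quad\mbox{and}\quad
V\setminus H^y_\xi=B.\]
By (i) and (ii), it follows that $\xi$ is the least ordinal $\eta$
with $G^y_\eta\subseteq V$.

To see that $\B$ is Noetherian, let $V_n=B_n\cup T^{y_n}_{\xi_n,a_n}$,
$n<\omega$, be an increasing sequence in $\B$. After dropping finitely
many terms, $y_n=m(V_n)$ has a constant value $y$. Then the
description of $\xi_n$ just given shows that $\xi_{n+1}\le\xi_n$. So,
after dropping finitely many more terms, $\xi_n$ has a constant value
$\xi$. The sets $T^y_{\xi,a_n}=V_n\cap H^y_\xi$ increase, and by (iii)
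$a_n$ has a constant value $a$. Finally, the sets
$B_n=V_n\setminus H^y_\xi$ increase and belong to $\B_a$. Hence they,
and with them the $V_n$, are eventually constant.

Lastly, let $x\in Y\setminus Y_0$ and let $U$ be a neighborhood of
$x$. Put $y=m(U)$. Since $x\notin Y_0$, we have $y\neq x$ and
$x\in L$. Since $L$ is an initial segment, also $y\in L$. Choose $\xi$
and a neighborhood $O$ of $x$ so that $H^y_\xi$ and $O$ are disjoint
subsets of $U$. Then choose $a<\lambda$ and $B\in\B_a$ with
$x\in B\subseteq O$. The set $V=B\cup T^y_{\xi,a}$ contains $x$ and
$y$ and is included in $U$. In particular $m(V)=y$, so $V\in\B$. Thus
$\B$ includes a local base at $x$.
\end{proof}
\end{lem}

There are two sources of antichains. The first is a discrete subspace.

\begin{lem}\label{Discrete}(folklore) Let $\theta$ be infinite. If
every neighborhood of $x$ has a discrete subspace of cardinality
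$\theta$, then $x\in K_{2^\theta}$.
\begin{proof} Let $U$ be a neighborhood of $x$ and list a discrete
subspace of $U$, without repetition, as
$D=\{d_{\xi,i}\mid\xi<\theta,\ i<2\}$. Choose open sets
$O_{\xi,i}\subseteq U$ with $O_{\xi,i}\cap D=\{d_{\xi,i}\}$. The sets
$\bigcup_{\xi<\theta}O_{\xi,f(\xi)}$, for $f:\theta\to 2$, have
pairwise incomparable traces on $D$.
\end{proof}
\end{lem}

For the second source, and up to the end of Lemma \ref{Induction}, let
$X$ be a regular space. The regular open sets form a base of $X$. They
also form a complete Boolean algebra $\RO(X)$, ordered by inclusion,
in which finite meets are intersections. For $V\in\RO(X)$ and $x\in X$
put
\[\rho(V)=|\{V'\in\RO(X)\mid V'\subseteq V\}|,\qquad
\rho(x)=\min\{\rho(V)\mid x\in V\in\RO(X)\}.\]
Recall that an infinite Hausdorff space has infinitely many pairwise
disjoint non-empty open sets. So $\rho(x)$ is finite only if $x$ is
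isolated. We quote the next result from \cite{BF}.

\begin{thrm}(Balcar--Fran\v{e}k) An infinite complete Boolean algebra
has an independent subset of the same cardinality as the whole
algebra.
\end{thrm}

Distinct members of an independent set are incomparable. Applying the
theorem to the part of $\RO(X)$ below a regular open neighborhood of
$x$, we get
\[(\star)\hspace{.5cm}\mbox{if }\rho(x)\ge\lambda\ge\omega,
\mbox{ then }x\in K_\lambda.\]

We want to show that, in the other direction, the points with
$\rho(x)\le\lambda$ form a $\lambda$-good set, although there may be
far more than $\lambda$ of them. The tool is a form of the fact,
usually credited to Milner and Erd\H{o}s, that the subsets of infinite
cardinality $\mu$ of any set can be divided into $2^\mu$ antichains.

\begin{lem}\label{Milner}(Milner, Erd\H{o}s) For every set $I$ and
infinite cardinal $\lambda$, the family
$\{J\subseteq I\mid 2^{|J|}\le\lambda\}$ is a union of at most
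$\lambda$ antichains.
\begin{proof} We may take $I$ to be an ordinal. For each $\delta\le I$
of cofinality $\omega$ fix an increasing sequence $\delta[n]$,
$n<\omega$, cofinal in $\delta$. Let $J$ be in the family, let
$\alpha=\otp(J)$ be its order type and let $e_J:\alpha\to J$ be its
increasing enumeration. For $\beta\le\alpha$ of cofinality $\omega$
and $n<\omega$ put
\[c_J(\beta,n)=\otp(J\cap\delta[n]),\quad\mbox{where }
\delta=\sup_{\xi<\beta}e_J(\xi).\]
Call $(\alpha,c_J)$ the code of $J$. From $2^{|\alpha|}\le\lambda$ we
get $\alpha<\lambda$, and for a given $\alpha$ there are at most
$2^{|\alpha|}$ possibilities for $c_J$. So there are at most $\lambda$
codes.

Suppose that $J\subsetneq J'$ have the same code. Then
$j=e_J\circ e_{J'}^{-1}$ is a strictly increasing map of $J'$ into
itself, and it is not the identity. Hence $j(\gamma_0)>\gamma_0$ for
some $\gamma_0\in J'$, and the ordinals $\gamma_{k+1}=j(\gamma_k)$
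increase strictly. Define $\beta_k$ by $e_{J'}(\beta_k)=\gamma_k$, so
that $e_J(\beta_k)=\gamma_{k+1}$. Let $\beta=\sup_k\beta_k$ and
$\delta=\sup_k\gamma_k$. Both $e_J$ and $e_{J'}$ map $\beta$ cofinally
into $\delta$. Choose $n$ with $\delta[n]>\gamma_0$ and then $k$ with
$\gamma_k<\delta[n]\le\gamma_{k+1}$. We obtain
\[c_J(\beta,n)\le\beta_k<c_{J'}(\beta,n),\]
a contradiction. So the sets with a given code form an antichain.
\end{proof}
\end{lem}

\begin{lem}\label{Level} For every infinite $\lambda$, the set
$\{x\in X\mid\rho(x)=\lambda\}$ is good.
\begin{proof} The family
$\F=\{V\in\RO(X)\mid\rho(V)\le\lambda\}$ includes a local base at each
point of this set. By $(\star)$ and Lemma \ref{Pairing}, it is enough
to divide $\F$ into at most $\lambda$ antichains.

Call a non-empty $W\in\RO(X)$ uniform if $\rho(W')=\rho(W)$ for all
non-empty regular open $W'\subseteq W$. Every non-empty regular open
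set includes a uniform one: take a non-empty regular open subset on
which $\rho$ is least. Let $\{W_i\mid i\in I\}$ be a maximal disjoint
family of uniform sets. Its supremum in $\RO(X)$ is $X$. Therefore
$V\mapsto\langle V\cap W_i\mid i\in I\rangle$ is an isomorphism of
$\RO(X)$ onto the product of the algebras below the $W_i$. Writing
\[J(V)=\{i\in I\mid V\cap W_i\neq\emptyset\},\]
we have
\[\rho(V)=\prod_{i\in J(V)}\rho(V\cap W_i)
=\prod_{i\in J(V)}\rho(W_i).\]
Each factor is at least $2$, and the last product bounds the number of
regular open sets $V'$ with $J(V')=J(V)$. So, for $V\in\F$,
\begin{itemize}
  \item $2^{|J(V)|}\le\lambda$, and
  \item at most $\lambda$ sets $V'\in\F$ satisfy $J(V')=J(V)$.
\end{itemize}
By the first item and Lemma \ref{Milner}, there is $g:\F\to\lambda$
such that $g(V)=g(V')$ and $J(V)\subseteq J(V')$ together imply
$J(V)=J(V')$. By the second item, there is $h:\F\to\lambda$ such that
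$h(V)=h(V')$ and $J(V)=J(V')$ together imply $V=V'$. Since
$V\subseteq V'$ implies $J(V)\subseteq J(V')$, every subfamily of $\F$
on which both $g$ and $h$ are constant is an antichain.
\end{proof}
\end{lem}

In a homogeneous space $\rho(x)$ does not depend on $x$. This already
gives a result with no restriction on cardinality.

\begin{cor} Every homogeneous regular space, and in particular every
Hausdorff topological group, has a Noetherian base.
\end{cor}

In general the different values of $\rho$ must be combined by
induction. Two more lemmas are needed to carry the induction past
weakly inaccessible cardinals. Recall that a \emph{network} for a
space is a family of subsets, not necessarily open, such that every
open set is a union of members of the family. The first lemma is
\v{S}apirovski\u{\i}'s bound on network weight in terms of spread (see
\cite{Hodel}), in a form that also covers limit cardinals $\theta$. As
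usual, $2^{<\theta}=\sup\{2^\nu\mid\nu<\theta\}$.

\begin{lem}\label{Network}(\v{S}apirovski\u{\i}) Let $\theta$ be
infinite. A regular space $Z$ with no discrete subspace of cardinality
$\theta$ has a network of cardinality at most $2^{<\theta}$.
\begin{proof} For each $A\subseteq Z$ with more than one point, fix
two points $z_0(A),z_1(A)\in A$ and disjoint neighborhoods
$O_0(A),O_1(A)$ of them in $Z$.

Given $p\in Z$, we define by recursion digits $t(\xi)<2$, points
$d_\xi$ and neighborhoods $U_\xi$ of $d_\xi$ with $p\notin U_\xi$. At
step $\xi$ let
\[A_\xi=Z\setminus\Bigl(\overline{\{d_\eta\mid\eta<\xi\}}\cup
\bigcup_{\eta<\xi}U_\eta\Bigr).\]
Stop if $p\notin A_\xi$ or $A_\xi=\{p\}$. Otherwise choose $i<2$ with
$p\notin O_i(A_\xi)$ and put $t(\xi)=i$, $d_\xi=z_i(A_\xi)$ and
$U_\xi=O_i(A_\xi)$.

The open set $U_\xi\setminus\overline{\{d_\eta\mid\eta<\xi\}}$
contains $d_\xi$ and contains no $d_\eta$ with $\eta\neq\xi$. So the
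points are distinct and form a discrete subspace, and the recursion
stops at some $\alpha<\theta$. The sequence $t:\alpha\to2$ determines
the sets $D(t)=\{d_\xi\mid\xi<\alpha\}$ and $A(t)=A_\alpha$ without
reference to $p$. By the stopping rule, either $A(t)=\{p\}$ or
$p\in\overline{D(t)}$. In the second case, given a neighborhood $U$ of
$p$, choose a neighborhood $O$ of $p$ with $\overline O\subseteq U$.
Then $p\in\overline{D(t)\cap O}\subseteq U$.

Hence the sets $A(t)$ and the closures of the subsets of the $D(t)$,
for all the sequences $t$ that occur, form a network. Its cardinality
is at most
$\sum_{\alpha<\theta}2^{|\alpha|}(2^{|\alpha|}+1)=2^{<\theta}$.
\end{proof}
\end{lem}

\begin{lem}\label{LocalNetwork} Let $\mu$ be infinite. If every point
of $Y\subseteq X$ has a neighborhood in $X$ with a network of
cardinality at most $\mu$, then $Y$ is $\mu^+$-good.
\begin{proof} Cover $Y$ by a well-ordered family of open sets
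$U_\alpha$, where $U_\alpha$ has a network
$\{E_{\alpha,\zeta}\mid\zeta<\mu\}$. Let
\[N_\alpha=U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta\]
be the set of points first covered at step $\alpha$.

Suppose that $x\in U_\alpha\cap N_\beta$. Then $\beta\le\alpha$, and
there is $\zeta$ with
$x\in E_{\alpha,\zeta}\subseteq U_\alpha\cap U_\beta$. We can recover
$\beta$ from $\alpha$ and $\zeta$, as the least index for which
$E_{\alpha,\zeta}\subseteq U_\beta$. So $U_\alpha$ meets at most $\mu$
of the sets $N_\beta$. By recursion we can therefore choose
$c(\alpha)<\mu^+$ so that
\[\mbox{if }U_\alpha\cap N_\beta\neq\emptyset\mbox{ and }
\beta\neq\alpha,\mbox{ then }c(\beta)\neq c(\alpha).\]

Let $\F_{\alpha,\zeta}$ be the family of all open sets $V$ that meet
$N_\alpha$ and satisfy
$E_{\alpha,\zeta}\subseteq V\subseteq U_\alpha$. Let
$\F'_{\alpha,\zeta}$ be the subfamily given by Lemma \ref{Coinitial},
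and for $\gamma<\mu^+$ and $\zeta<\mu$ put
\[\B_{\gamma,\zeta}=\bigcup_{c(\alpha)=\gamma}\F'_{\alpha,\zeta}.\]
If a member of $\F'_{\beta,\zeta}$ is included in a member of
$\F'_{\alpha,\zeta}$, then $U_\alpha$ meets $N_\beta$. By the choice
of $c$, an increasing sequence in $\B_{\gamma,\zeta}$ thus lies in a
single $\F'_{\alpha,\zeta}$. So each $\B_{\gamma,\zeta}$ is
Noetherian.

Let $U$ be a neighborhood of $x\in Y$. Take $\alpha$ with
$x\in N_\alpha$ and $\zeta$ with
$x\in E_{\alpha,\zeta}\subseteq U\cap U_\alpha$. Then $U\cap U_\alpha$
belongs to $\F_{\alpha,\zeta}$. It therefore includes a member of
$\F'_{\alpha,\zeta}$, and this member contains $x$.
\end{proof}
\end{lem}

\begin{lem}\label{Induction} Let $\kappa$ be an infinite cardinal such
that no cardinal $\le\kappa$ is inaccessible. Then the set
\[X_\kappa=\{x\in X\mid\rho(x)<\kappa\}\]
is good.
\begin{proof} We argue by induction on $\kappa$. The set $X_\omega$
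consists of isolated points, so it is good. If $\kappa=\lambda^+$,
then $X_\kappa$ is the union of $X_\lambda$ and the set of Lemma
\ref{Level}, so it is good.

Let $\kappa$ be singular and $\theta=\cf(\kappa)$. By the induction
hypothesis, $X_\theta$ is good and $X_\kappa$ is a union of $\theta$
good sets. So $X_\kappa\setminus X_\theta$ is $\theta$-good, and by
$(\star)$ it is included in $K_\theta$. It is good by Lemma
\ref{Pairing}, and hence so is $X_\kappa$.

In the remaining case $\kappa$ is an uncountable regular limit
cardinal. As it is not inaccessible, there is a least cardinal
$\theta<\kappa$ with $2^\theta\ge\kappa$, and $\theta$ is infinite.
Put $\mu=2^{<\theta}$. Then $\mu<\kappa$ because $\kappa$ is regular,
and $\mu^+<\kappa$ because $\kappa$ is a limit cardinal. So
$X_{\mu^+}$ is good. Divide $X_\kappa\setminus X_{\mu^+}$ into two
parts.
\begin{itemize}
  \item The first part consists of the points having a neighborhood
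  with no discrete subspace of cardinality $\theta$. It is
  $\mu^+$-good by Lemmas \ref{Network} and \ref{LocalNetwork}, and it
  is included in $K_{\mu^+}$ by $(\star)$.
  \item The second part consists of the other points. It is
  $\kappa$-good, since $X_\kappa$ is the union of the good sets
  $X_\lambda$, $\omega\le\lambda<\kappa$. It is included in
  $K_{2^\theta}\subseteq K_\kappa$ by Lemma \ref{Discrete}.
\end{itemize}
By Lemma \ref{Pairing} both parts are good. So $X_\kappa$ is a union
of three good sets.
\end{proof}
\end{lem}

Regularity cannot be omitted. The next lemma combines the pressing
down argument of Theorem \ref{vanDouwen} with the standard device of
refining a topology by the initial segments of a well-ordering.

\begin{lem}\label{Refinement} Let $\mu$ be infinite. Suppose that $Z$
is a Hausdorff space, $|Z|>2^\mu$, and every subspace of $Z$ has a
dense subset of cardinality at most $\mu$. Then some Hausdorff space
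of cardinality $(2^\mu)^+$ has no Noetherian base.
\begin{proof} Passing to a subspace, assume that the underlying set of
$Z$ is $\kappa=(2^\mu)^+$. Let $X$ be $\kappa$ with the topology that
has as a base the sets $U\cap[0,\alpha]$, for $U$ open in $Z$ and
$\alpha<\kappa$. This topology is finer than that of $Z$, so it is
Hausdorff.

We claim that every subspace of $X$ still has a dense subset of
cardinality at most $\mu$. If not, we can choose points $x_\xi$,
$\xi<\mu^+$, each outside the closure in $X$ of the earlier ones. Let
$S$ be the set of all $\xi$ such that $x_\xi<x_\eta$ for every
$\eta>\xi$. The index of the least ordinal in any tail of the sequence
belongs to $S$. So $S$ is unbounded in $\mu^+$, and the $x_\xi$,
$\xi\in S$, are increasing. For $\xi\in S$, an initial segment
containing $x_\xi$ includes $\{x_\eta\mid\eta\in S\cap\xi\}$. Hence
$x_\xi$ is outside the closure of this set in $Z$ as well. Since
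subsets of $S$ of cardinality at most $\mu$ are bounded, the subspace
$\{x_\xi\mid\xi\in S\}$ of $Z$ has no dense subset of cardinality at
most $\mu$. This contradiction proves the claim.

Let $\B$ be a base of $X$. For each $\alpha<\kappa$ of cofinality
$\mu^+$ choose $B_\alpha\in\B$ with
$\alpha\in B_\alpha\subseteq[0,\alpha]$, and a dense subset $C_\alpha$
of $[0,\alpha]\setminus B_\alpha$ with $|C_\alpha|\le\mu$. Then
$C_\alpha$ is bounded below $\alpha$. Since $B_\alpha$ is open,
\[B_\alpha=[0,\alpha]\setminus\overline{C_\alpha},\]
where the closure is taken in $X$. The ordinals of cofinality $\mu^+$
are stationary in $\kappa$. By Fodor's lemma, some $\beta<\kappa$
includes $C_\alpha$ for $\kappa$ many $\alpha$. Now $\beta$ has at
most $(2^\mu)^\mu<\kappa$ subsets of cardinality at most $\mu$, so
$C_\alpha$ is the same set for infinitely many $\alpha$. The
corresponding $B_\alpha$ increase strictly with $\alpha$, and $\B$ is
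not Noetherian.
\end{proof}
\end{lem}

Spaces $Z$ as in the lemma were first obtained, by forcing, by Hajnal
and Juh\'asz \cite{HJ}. We quote the version in \cite{Fedorchuk}.

\begin{thrm}\label{FedorchukThrm}(Fedorchuk) If $\diamondsuit$ holds,
there is a hereditarily separable compact Hausdorff space of
cardinality $2^{2^{\aleph_0}}$.
\end{thrm}

\begin{thrm}\label{HausdorffThrm} Every Hausdorff space of cardinality
at most $2^{\aleph_0}$ has a Noetherian base. If $\diamondsuit$ holds,
some Hausdorff space of cardinality $(2^{\aleph_0})^+=\aleph_2$ has
none. In particular, if ZFC is consistent, then so is ZFC together
with the existence of a Hausdorff space with no Noetherian base.
\begin{proof} Let $|X|\le2^{\aleph_0}$ and let $Y$ be the set of
non-isolated points of $X$. By Lemma \ref{Coinitial}, $Y$ is
$2^{\aleph_0}$-good. Every neighborhood of a point of $Y$ is an
infinite Hausdorff space, so it has an infinite discrete subspace. By
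Lemmas \ref{Discrete} and \ref{Pairing}, which do not use regularity,
$Y$ is good. Hence $X$ is good.

The second statement follows from Theorem \ref{FedorchukThrm} and
Lemma \ref{Refinement} with $\mu=\aleph_0$. The third follows because
$\diamondsuit$ holds in the constructible universe.
\end{proof}
\end{thrm}

This answers the question of \cite{TW}. We do not know whether ZFC by
itself proves that a Hausdorff example exists. For regular spaces the
answer is complete.

\begin{thrm}\label{MainThrm} A regular space whose cardinality is less
than every inaccessible cardinal has a Noetherian base. Consequently
the following are equivalent:
\begin{itemize}
  \item there is no inaccessible cardinal,
  \item every regular space has a Noetherian base,
  \item every compact Hausdorff space has a Noetherian base.
\end{itemize}
\begin{proof} Let $X$ be such a space and put
$\kappa=(2^{|X|+\aleph_0})^+$. No cardinal $\le\kappa$ is
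inaccessible, and $X=X_\kappa$. So $X$ has a Noetherian base by Lemma
\ref{Induction}. Thus the first item implies the second. The second
implies the third, since compact Hausdorff spaces are regular. The
third implies the first by Theorem \ref{vanDouwen}.
\end{proof}
\end{thrm}

\end{document}
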